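\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\title[Atypical populations and galleries of subspaces]{Atypical populations of the $\gl_{M|N}$ Bethe ansatz equation\\[1mm] and galleries of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

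\begin{document}

\begin{abstract}
We determine the populations of solutions of the $\gl_{M|N}$ Gaudin Bethe ansatz equation for arbitrary tensor products of polynomial modules, with no typicality assumption. Every population is a variety of galleries joining two subspaces of a space of rational functions. Its part of a given parity is empty or irreducible, and we compute the dimension. The population exhausts the factorizations of its pseudodifferential operator exactly when the weight at infinity is typical.

We also settle the conjecture of Huang, Mukhin, Vicedo and Young on eigenvectors and $\gl_{M|N}$ spaces. For $M,N\geq1$ it is true if $N=1$ and false otherwise. We correct the definition of the spaces and prove the resulting bijection for all polynomial weights and all distinct evaluation parameters.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the $\gl_{M|N}$ Gaudin model on a tensor product $L(\bs\la)$ of polynomial modules. Extending the $\gl_M$ theory of \cite{MV04}, Huang, Mukhin, Vicedo and Young \cite{HMVY} grouped the solutions of the Bethe ansatz equation (BAE) into populations, and attached a rational pseudodifferential operator $R_P$ to each population $P$. Their main theorem, \cite[Theorem 7.9]{HMVY}, identifies $P$ with a variety of superflags and with the set of complete factorizations of $R_P$. It requires a typical tensor factor. If $M,N\geq 1$ and $M+N>2$, this already excludes the tensor powers of the vector representation. Under the same requirement, \cite[Conjecture 8.1]{HMVY} predicts that the singular eigenvectors of the Bethe algebra correspond to certain superspaces of rational functions, the $\gl_{M|N}$ spaces.

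An XXX analogue of the theorem was obtained in \cite{HLM}. A version for non-polynomial weights, still with a typical factor, is stated in \cite{LM}. The conjecture was proved for $\gl_{1|1}$ in \cite{Lu}. Cheong and Lam \cite{CL} showed that the eigenspaces of the $\gl_{M|N}$ Bethe algebra in the singular space are one-dimensional. They related the eigenvalues to Fuchsian operators by reducing to the even case, which was solved in \cite{MTV}; see \cite{CCL} for an extension to unitarizable modules. To our knowledge, the atypical populations and the correspondence with $\gl_{M|N}$ spaces have remained open.

\medskip

Our answer to the first question is as follows. Let $V,U$ be subspaces of a space $W$, and let $\bs s$ be a parity sequence. A \emph{gallery} is a sequence of subspaces
\[
V=F_0,\ F_1,\ \dots,\ F_{M+N}=U
\]
in which $F_i$ is a hyperplane in $F_{i-1}$ if $s_i=1$, and $F_{i-1}$ is a hyperplane in $F_i$ if $s_i=-1$. We attach a triple $(W;V,U)$ of spaces of rational functions to every population $P$, and show that the Wronskians of the $F_i$ identify the variety of all galleries with $P$ (Theorem \ref{main}). Let $d$ be the degree of atypicality of the weight at infinity, $p=\dim V\cap U$, and $q=\dim W/(V+U)$. Then $p+q\leq d$. The part of $P$ of parity $\bs s$ is non-empty if and only if
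\[
d-N-q\leq s_1+\dots+s_i\leq M-d+p\qquad\text{for all } i,
\]
and it is then irreducible of dimension
\[
\binom M2+\binom N2-(d-p)(d-q).
\]
For $d=0$ the galleries are the superflags. The identification of $P$ with all factorizations of $R_P$ holds if and only if $d=0$ (Corollary \ref{sharp}), a condition weaker than the presence of a typical factor. For $d>0$ a population may miss some parities, may be singular, and may be properly contained in another population.

\medskip

For the second question we consider superspaces $V\oplus U$ of rational functions, of dimension $(M-d|N-d)$, such that $\Wr F/\Wr U$ is a polynomial for every graded subspace $F$. The weight at a point is read from the exponents of $V$ and $U$ after the common ones are cancelled. These \emph{generalized $\gl_{M|N}$ spaces} parametrize the singular eigenvectors for all polynomial weights, typical or not (Theorem \ref{spectrum}).

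The spaces of \cite{HMVY} form a subset, which can be proper. As a result, for $M,N\geq 1$ the conjecture in its original form is true when $N=1$ and false when $N\geq2$. When $M,N\geq2$, it can fail with all factors typical and for every choice of the evaluation parameters (Theorem \ref{conj}).

\medskip

The main step is to lift a solution of the BAE to a gallery of spaces of polynomials (Proposition \ref{lift}). Such galleries are a finite-dimensional form of the chains of Darboux and adjoint Darboux transformations in the KP theory, see \cite{HvL}. The use of polynomials attached to the nodes of a Young diagram, independently of $M$ and $N$, goes back to the Q-systems of \cite{MaV,CLV} for spin chains. Non-polynomial weights are not treated here.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:gal} studies galleries by means of linear algebra, and Section \ref{sec:poly} constructs the lift. Populations are described in Section \ref{sec:pop} and eigenvectors in Section \ref{sec:spec}. Section \ref{sec:ex} contains the counterexamples and two examples of atypical populations.

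\section{Preliminaries on $\gl_{M|N}$ and the Bethe ansatz}\label{sec:prelim}

\subsection{Polynomial weights}
Set $K=M+N\geq1$. A \emph{parity sequence} is an element $\bs s\in\{\pm1\}^K$ with exactly $M$ entries equal to $1$. The standard one is $\bs s_0=(1,\dots,1,-1,\dots,-1)$. Exchanging $s_i$ and $s_{i+1}$ gives $\bs s^{[i]}$. A parity sequence determines a Borel subalgebra, simple roots $\alpha_i$, a Weyl weight $\rho^{\bs s}$, and coordinates on weights in which
\[
(\la,\la')=\sum_i s_i\la_i\la_i',\qquad (\la,\alpha_i)=s_i\la_i-s_{i+1}\la_{i+1}.
\]

The irreducible polynomial modules $L(\mu)$ are labelled by the \emph{hook partitions}, those with $\mu_{M+1}\leq N$. Put $\mu[0]=\mu$. Let $\mu[i]$ be obtained from $\mu[i-1]$ by deleting the first row if $s_i=1$ and the first column if $s_i=-1$. Then $\mu[K]=\emptyset$, and the $\bs s$-highest weight of $L(\mu)$ has the coordinates $\la_i=|\mu[i-1]|-|\mu[i]|$; see \cite{CW} or \cite[Section 2.3]{HMVY}.

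For an integral weight $\la$, a partition $\mu$ and an integer $c$, define
\[
c_i=\sum_{j>i}s_j,\qquad \gamma_i(\la)=s_i\la_i+c_i+\frac{s_i-1}2,\qquad \chi_c(\mu)=\sum_{j\geq1}\big(t^{\mu_j+c-j}-t^{-j}\big).
\]
After cancellation $\chi_c(\mu)$ is a Laurent polynomial in $t$, and it determines $\mu$. Deleting the first row of $\mu$ and lowering $c$ by one subtracts $t^{\mu_1+c-1}$ from it. Deleting the first column and raising $c$ by one adds $t^{c-\mu_1'}$, where $\mu'$ is the conjugate partition. So, if $\la$ is the $\bs s$-highest weight of $L(\mu)$, then
\begin{equation}\label{model}
\chi_{c_i}(\mu[i])=\sum_{j>i}s_jt^{\gamma_j(\la)},\qquad i=0,\dots,K.
\end{equation}

The differences $\gamma_i(\la)-\gamma_j(\la)$ are the scalar products of $\la+\rho^{\bs s}$ with the roots. The \emph{degree of atypicality} of $\la$ is the largest number $d$ of disjoint pairs $(i,j)$ with $s_i\neq s_j$ and $\gamma_i(\la)=\gamma_j(\la)$. Equivalently, the positive coefficients of $\sum_j s_jt^{\gamma_j(\la)}$ add up to $M-d$. The weight is \emph{typical} if $d=0$. For the highest weight of $L(\mu)$, formula \eqref{model} gives
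\begin{equation}\label{atyp}
M-d=\#\{j\;|\;\mu_j-j\geq N-M\}.
\end{equation}
In particular, for $M\geq1$ the module $L(\mu)$ is typical if and only if $\mu_M\geq N$.

\subsection{Reproduction procedure}
Fix distinct complex numbers $\bs z=(z_1,\dots,z_n)$ and polynomial weights $\bs\la=(\la^{(1)},\dots,\la^{(n)})$ with hook partitions $\mu^{(1)},\dots,\mu^{(n)}$. For $z\in\C$, let $\mu^{(z)}=\mu^{(k)}$ if $z=z_k$, and $\mu^{(z)}=\emptyset$ otherwise. Given $\bs s$, we write $\la^{(k)}_i$ for the coordinates of the $\bs s$-highest weight of $L(\mu^{(k)})$, and set
\[
T_i=\prod_{k=1}^n(x-z_k)^{\la^{(k)}_i},\qquad \Theta_i^{\bs s}=T_{i+1}\cdots T_K=\prod_{k=1}^n(x-z_k)^{|\mu^{(k)}[i]|}.
\]

Let $\bs y=(y_1,\dots,y_{K-1})$ be a tuple of non-zero polynomials, each taken up to a scalar, and let $y_0=y_K=1$. It is convenient to work with
\[
\tau_i=y_i\Theta_i^{\bs s},\qquad g_i=\frac{\tau_{i-1}}{\tau_i}=\frac{T_iy_{i-1}}{y_i}.
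\]
The \emph{weight at infinity} of $\bs y$ has the coordinates $\deg g_i$. The operator of $\bs y$ is
\[
R^{\bs s}(\bs y)=(\partial-s_1\ln'g_1)^{s_1}\cdots(\partial-s_K\ln'g_K)^{s_K},
\]
where $\ln'g=g'/g$.

The tuple $\bs y$ is \emph{generic} if the following holds at each root $z$ of each $y_i$. First, $y_{i-1}(z)y_{i+1}(z)\neq0$. Second, if $s_i=s_{i+1}$, then the root is simple and $(T_i/T_{i+1})(z)\neq0$. Third, if $s_i\neq s_{i+1}$, then $(T_iT_{i+1})(z)\neq0$.

By \cite[Lemma 6.1 and Theorem 6.2]{HMVY}, the tuple $\bs y$ represents a solution of the BAE if and only if it is generic and, for each $0<i<K$, there is a polynomial $\wt y_i$ such that $\wt\tau_i=\wt y_i\Theta_i^{\bs s^{[i]}}$ satisfies
\begin{align}
\Wr(\tau_i,\wt\tau_i)&=\tau_{i-1}\tau_{i+1} &&\text{if } s_i=s_{i+1},\label{bos}\\
\tau_i\,\wt\tau_i&=\Wr(\tau_{i+1},\tau_{i-1}) &&\text{if } s_i\neq s_{i+1}.\label{fer}
\end{align}
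If $\wt y_i\neq0$, then replacing $y_i$ by $\wt y_i$ and $\bs s$ by $\bs s^{[i]}$ is a \emph{reproduction}. As in \cite{MV04}, we let reproductions act on every tuple for which the equation has a non-zero polynomial solution, whether or not the tuple is generic.

The \emph{population} $P$ originated at a solution $(\bs y,\bs s)$ is the closure of the set of pairs obtained from it by finitely many reproductions. It is the disjoint union of its parts $P^{\wt{\bs s}}\subset\PP(\C[x])^{K-1}$ of fixed parity.

\section{Galleries}\label{sec:gal}
Let $W$ be a vector space of dimension $m$, and let $V,U$ be subspaces with $\dim V-\dim U=M-N$. Define $p,q,d$ by
\[
p=\dim V\cap U,\qquad q=\dim W/(V+U),\qquad M-d=\dim V/(V\cap U).
\]
Then $\dim V=M-d+p$, $\dim U=N-d+p$, and $\dim W/V=N-d+q$.

The galleries $(F_0,\dots,F_K)$ of parity $\bs s$ from $V$ to $U$, defined in the introduction, form a projective variety $\mc G^{\bs s}=\mc G^{\bs s}(W;V,U)$. We give it the reduced structure. The dimensions
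\[
h_i=\dim F_i=\dim V-s_1-\dots-s_i
\]
depend only on $\bs s$. A gallery is \emph{tight} if $\bigcap_iF_i=0$ and $\sum_iF_i=W$. An index $i$ is a \emph{valley} if $(s_i,s_{i+1})=(1,-1)$.

\subsection{Moves}
If $s_i=s_{i+1}$, a \emph{bosonic move} at $i$ replaces $F_i$ by any other subspace strictly between $F_{i-1}$ and $F_{i+1}$. If $s_i\neq s_{i+1}$ and $F_{i-1}\neq F_{i+1}$, then $F_i$ is either $F_{i-1}\cap F_{i+1}$ or $F_{i-1}+F_{i+1}$. The \emph{fermionic move} at $i$ replaces one by the other, and changes the parity to $\bs s^{[i]}$.

Moves are reversible. They preserve the intersection and the sum of a gallery, because both the old and the new $F_i$ lie between $F_{i-1}\cap F_{i+1}$ and $F_{i-1}+F_{i+1}$.

\begin{prop}\label{moves}
If a tight gallery exists, then $p+q\leq d$. Any two tight galleries, of any parities, are connected by moves.
\end{prop}
\begin{proof}
Among the galleries connected to a given tight one, choose one with maximal $\sum_i h_i$. At each valley $i$ we have $F_{i-1}=F_{i+1}$, since otherwise a fermionic move increases the sum. Moreover, we cannot have $s_{i-1}=1$ or $s_{i+2}=-1$, since a bosonic move would then destroy this equality. It follows that the gallery has the form
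\begin{equation}\label{top}
V\subset\dots\subset W\supset A_1\subset W\supset A_2\subset\dots\supset A_j\subset W\supset\dots\supset U,
\end{equation}
where the largest member is $W$ by tightness. Counting the ascending steps gives $j=N-\dim W/V=d-q$. Write $A_l=\ker\phi_l$, where $\phi_l\in W^*$ is defined up to a scalar. Tightness means that the restrictions of the $\phi_l$ span $(V\cap U)^*$. Hence $p\leq j=d-q$.

It remains to connect the tight galleries of the form \eqref{top}. Bosonic moves change the flags at the two ends arbitrarily. Consider a segment $W\supset A\subset W\supset B$ with $A=\ker\phi$, $B=\ker\psi$ and $A\neq B$. Replace the second $W$ by $A\cap B$, change $A$ by a bosonic move, and restore $W$. In this way $\phi$ can be replaced by $\phi+c\psi$ for any $c\in\C$. The same applies to the mirror image of the segment.

Therefore we may add to $\phi_l$ a multiple of $\phi_{l\pm1}$, add to $\phi_1$ an element of $V^\perp$, and add to $\phi_j$ an element of $U^\perp$, whenever the result is non-zero. (If the two covectors are proportional, the gallery does not change.) Three additions exchange two independent neighbours, so we may also permute the $\phi_l$. Thus, provided the result is non-zero, we may add to any $\phi_l$ a multiple of any other one, or an element of $V^\perp$ or $U^\perp$.

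We may even add $\xi+\eta$ with $\xi\in V^\perp$ and $\eta\in U^\perp$. Indeed, one of $\phi_l+\xi$ and $\phi_l+\eta$ is non-zero unless $\xi=\eta=-\phi_l$, and in that case the gallery does not change. Note that $V^\perp+U^\perp=(V\cap U)^\perp$.

If $p=0$, we can now replace each $\phi_l$ by any non-zero covector. If $p>0$, fix $\psi_1,\dots,\psi_p\in W^*$ restricting to a basis of $(V\cap U)^*$. Gaussian elimination gives $\phi_l=\psi_l$ for $l\leq p$. For $l>p$, first make the $\psi_1$-coordinate of the restriction of $\phi_l$ equal to $1$. All further additions then have a non-zero result, and we reach $\phi_l=\psi_1$.
\end{proof}

\subsection{The variety of galleries}
\begin{prop}\label{geom}
Let $p+q\leq d$. The variety $\mc G^{\bs s}$ is non-empty if and only if $0\leq h_i\leq m$ for all $i$. In this case it is irreducible of dimension $\binom M2+\binom N2-(d-p)(d-q)$, and the tight galleries are dense in it.
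\end{prop}
\begin{proof}
The inequalities are clearly necessary. Assume them, and choose a basis of $W$ containing bases of $V$ and $U$. Starting from $V$, delete a basis vector at each descending step, if possible one outside $U$. Add a basis vector at each ascending step, if possible one in $U$. Then $\dim F_i/(F_i\cap U)$ never exceeds the number of remaining descending steps. (Equivalently, $\dim U/(F_i\cap U)$ never exceeds the number of remaining ascending steps.) This holds initially because $d\geq0$, and each step preserves it. So $F_K=U$ and $\mc G^{\bs s}\neq\emptyset$.

Without the condition $F_K=U$ we get a tower of projective bundles, and $\mc G^{\bs s}$ is a fibre of its map to a Grassmannian. Therefore each irreducible component of $\mc G^{\bs s}$ has dimension at least
\[
e=\sum_{s_i=1}h_i+\sum_{s_i=-1}(m-h_i)-h_K(m-h_K).
\]
Two adjacent steps of opposite signs contribute $m-1$ in either order, so $e$ does not depend on $\bs s$. Evaluating at $\bs s_0$, we find
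\[
e=e(p,q):=\binom M2+\binom N2-(d-p)(d-q).
\]

Let $\mc G^{\bs s}_\Sigma$ be the open subset where $\sum_iF_i=W$. We claim that, with no assumption on $p,q,d$, it is empty or irreducible of dimension $e$. We use induction on $K\geq0$ and, for fixed $K$, descending induction on $\sum_ih_i$.

Suppose that there is a valley $i$ with $h=h_{i-1}<m$. The locus $F_{i-1}=F_{i+1}$ in $\mc G^{\bs s}_\Sigma$ is a $\PP^{h-1}$-bundle over the analogous variety for $\bs s$ with $s_i,s_{i+1}$ deleted. Its dimension is at most $e-(m-1)+(h-1)<e$, so it contains no component. The fermionic move identifies its complement with an open subset of $\mc G^{\bs s^{[i]}}_\Sigma$, and the claim follows by induction.

If there is no such valley, then every gallery in $\mc G_\Sigma^{\bs s}$ has the form \eqref{top}. In this case $\mc G^{\bs s}_\Sigma$, if non-empty, is a product of two flag varieties and projective spaces. It is a fibre of a locally trivial map from the tower onto the Grassmannian, so its dimension is $e$. The claim is proved.

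Now consider the galleries whose sum $W'$ has $\dim W'/(V+U)=q'<q$. The subspace $W'$ varies in a Grassmannian of dimension $q'(q-q')$. By the claim, these galleries form a set of dimension at most
\[
e(p,q')+q'(q-q')=e(p,q)-(q-q')(d-p-q')<e(p,q),
\]
since $d-p\geq q>q'$. Hence $\mc G^{\bs s}_\Sigma$ is dense, and $\mc G^{\bs s}$ is irreducible of dimension $e$. Passing to annihilators exchanges $M$ with $N$ and $p$ with $q$, and preserves $d$. So the condition $\bigcap_iF_i=0$ also holds on a dense open subset.
\end{proof}

\begin{lem}\label{flags}
If $d=p=q=0$, then $\mc G^{\bs s}$ is the variety of pairs of full flags in $V$ and $U$, that is, of full superflags of parity $\bs s$ in $W=V\oplus U$.
\end{lem}
\begin{proof}
Suppose that $a$ of the first $i$ steps descend and $b$ ascend. Then $\dim F_i\cap V\geq M-a$, $\dim F_i\cap U\geq b$, and $\dim F_i=M-a+b$. Thus equalities hold and $F_i=(F_i\cap V)\oplus(F_i\cap U)$.
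\end{proof}

\section{Galleries of spaces of polynomials}\label{sec:poly}

\subsection{Wronskians and exponents}
Let $X$ be an $m$-dimensional space of rational functions. Denote by $\Wr X$ its Wronskian, defined up to a scalar, with $\Wr 0=1$. Denote by $D_X$ the monic differential operator of order $m$ with kernel $X$, so that $D_Xf=\Wr(X,f)/\Wr X$.

The \emph{exponents} $e_1>\dots>e_m$ of $X$ at $z\in\C$ are the orders at $z$ of its non-zero elements. At $z=\infty$ we use the degrees instead, and $\ord_\infty$ means $\deg$. We have $\ord_z\Wr X=\sum_je_j-\binom m2$. Put $\chi(X,z)=\sum_jt^{e_j}$. For $Y\subset X$,
\begin{equation}\label{quot}
D_X=D_{D_YX}D_Y,\qquad \Wr(D_YX)=\frac{\Wr X}{\Wr Y},\qquad t^{\dim Y}\chi(D_YX,z)=\chi(X,z)-\chi(Y,z).
\end{equation}

The map $Y\mapsto\Wr Y/\Wr X$ is a projective-linear isomorphism from the space of hyperplanes in $X$ to $\PP(\ker D_X^*)$, where $D_X^*$ is the formal adjoint. Hence the exponents of $\ker D_X^*$ at $z\in\C$ are the numbers $m-1-e_j$.

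Let $A=D_X$ or $A=D_X^*$. Up to sign, $A$ is a product of $m$ factors of the form $\partial-\ln'f$, so it lowers the order at $z\in\C$ by at most $m$. Subtracting elements of the kernel from a rational function $g$, we obtain:
\begin{equation}\label{reg}
\text{if $l,\dots,m-1$ are exponents of $\ker A$ at $z$ and $\ord_zg\geq l$, then $Ag$ is regular at $z$.}
\end{equation}

Now let $X$ consist of polynomials. For $z\in\C\cup\{\infty\}$ define a partition $\mu(X,z)$ by $\mu(X,z)_j=e_j-(m-j)$. Its size is $\ord_z\Wr X$. We have $\mu(X,z)\subset\mu(X,\infty)$, because the degree of a non-zero polynomial is at least its order at $z$. We say that $X$ has \emph{type} $(\bs\la,\bs z)$ if $\mu(X,z)=\mu^{(z)}$ for all $z\in\C$. Let $\mc P_r$ be the space of polynomials of degree less than $r$. If $\dim X=r+c$, then
\begin{equation}\label{chi}
\chi(X,z)-\chi(\mc P_r,z)=t^r\chi_c(\mu(X,z)).
\end{equation}
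The \emph{stabilization} of $X$ is $\{f\;|\;f'\in X\}$. It has the same Wronskian and the same partitions as $X$, and its operator is $D_X\partial$.

\begin{lem}\label{local}
Let $X$ be a space of polynomials, $z\in\C$, $\nu=\mu(X,z)$, and $g\in\C(x)$.
\begin{enumerate}
\item If $\ord_zg\geq\nu_1$, then $D_Xf=g$ has a solution holomorphic at $z$.
\item If $\ord_zg\geq\nu_1'$, then $D_X^*g$ is regular at $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f_1,\dots,f_m$ be a basis of $X$. Variation of constants gives the solution
\begin{equation}\label{var}
f=\sum_jf_j\int\phi_jg\,dx
\end{equation}
with $\phi_j\in\ker D_X^*$. Since $\ord_z\phi_j\geq m-1-e_1=-\nu_1$, part (1) follows. The exponents of $X$ include $0,\dots,m-\nu_1'-1$, so those of $\ker D_X^*$ include $\nu_1',\dots,m-1$. Part (2) follows from \eqref{reg}.
\end{proof}

\subsection{Polynomial galleries}
A \emph{polynomial gallery} is a gallery $(X_0,\dots,X_K)$ of finite-dimensional subspaces of $\C[x]$ with $X_K=\mc P_r$ for some $r$. Thus $\dim X_i=r+c_i$. We may stabilize all its members simultaneously.

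\begin{lem}\label{basic}
Given a polynomial gallery of parity $\bs s$, set $\tau_i=\Wr X_i$ and $g_i=\tau_{i-1}/\tau_i$. Let $z\in\C\cup\{\infty\}$ and $o=(\ord_zg_1,\dots,\ord_zg_K)$.
\begin{enumerate}
\item We have $D_{X_{i-1}}=(\partial-s_i\ln'g_i)^{s_i}D_{X_i}$. In particular, $r$ and the $\tau_i$ determine the gallery.
\item We have $\chi_{c_i}(\mu(X_i,z))=\sum_{j>i}s_jt^{\gamma_j(o)}$.
\item We have $\mu(X_i,z)\supset\mu(X_0,z)[i]$.
\item If $s_i=s_{i+1}$, then the solutions of \eqref{bos} are, up to scalars, the Wronskians of the spaces obtained from $X_i$ by a bosonic move. If $s_i\neq s_{i+1}$, then the right-hand side of \eqref{fer} is non-zero if and only if $X_{i-1}\neq X_{i+1}$. In that case the solution is the Wronskian of the space obtained by the fermionic move.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{quot}. By the same formula, the larger of $X_{j-1}$ and $X_j$ has one additional exponent. It equals $r+c_j+o_j$ if $s_j=1$, and $r+c_j-1-o_j$ if $s_j=-1$. In both cases this is $r+\gamma_j(o)$, so (2) follows from \eqref{chi}.

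If $Y$ is a hyperplane in $X$, their exponents satisfy $e_j(X)\geq e_j(Y)\geq e_{j+1}(X)$. So $\mu(Y,z)$ contains $\mu(X,z)$ with its first row deleted, and $\mu(X,z)$ contains $\mu(Y,z)$ with its first column deleted. This gives (3).

Part (4) follows from the Wronskian identity
\[
\Wr\big(\Wr(Y,f_1),\Wr(Y,f_2)\big)=\Wr(Y)\,\Wr(Y,f_1,f_2)
\]
and the fact that a solution of \eqref{bos} is unique up to adding a multiple of $\tau_i$.
\end{proof}

Suppose that $X_0$ has type $(\bs\la,\bs z)$. By part (3), the functions $y_i=\Wr X_i/\Theta_i^{\bs s}$ are polynomials, and $y_0=y_K=1$. We call $\bs y$ the \emph{tuple of the gallery}. By parts (1) and (4), we have $R^{\bs s}(\bs y)=D_{X_0}\partial^{-r}$, and the reproductions of $\bs y$ are exactly the moves of the gallery.

\begin{prop}\label{lift}
Every tuple $\bs y$ representing a solution of the BAE is the tuple of a polynomial gallery in which $X_0$ has type $(\bs\la,\bs z)$.
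\end{prop}
\begin{proof}
We construct $X_K,X_{K-1},\dots,X_0$ with $\Wr X_j=\tau_j$, starting from any $X_K=\mc P_r$. Suppose that $X_K,\dots,X_i$ have been constructed. Fix $z\in\C$, let $\mu=\mu^{(z)}$, and let $\la$ be the $\bs s$-highest weight of $L(\mu)$. We first show that
\begin{equation}\label{claim}
\mu(X_j,z)=\mu[j]\qquad\text{if } j\geq i\text{ and } y_j(z)\neq0.
\end{equation}

By genericity, the orders $o_l=\ord_zg_l$ with $l>j$ differ from the $\la_l$ only in disjoint pairs $(l,l+1)$ such that $y_l(z)=0$. For such a pair, $(o_l,o_{l+1})=(\la_l-c,\la_{l+1}+c)$, where $c=\ord_zy_l$. If $s_l=s_{l+1}$, then $c=1$ and $\la_l=\la_{l+1}$, so passing from $\la$ to $o$ exchanges $\gamma_l$ and $\gamma_{l+1}$. If $s_l\neq s_{l+1}$, then $\la_l=\la_{l+1}=0$, so $\gamma_l=\gamma_{l+1}$ for both $\la$ and $o$. In either case $s_lt^{\gamma_l}+s_{l+1}t^{\gamma_{l+1}}$ is unchanged. Now \eqref{claim} follows from \eqref{model} and Lemma \ref{basic}(2).

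Let $i\geq1$. We prove the following local statement.
\begin{itemize}
\item[$(*)$] If $s_i=1$, then $D_{X_i}f=g_i$ has a solution holomorphic at $z$. If $s_i=-1$, then $D_{X_i}^*g_i$ is regular at $z$.
\end{itemize}
If $y_i(z)\neq0$, then $\ord_zg_i\geq\la_i$. The number $\la_i$ is the length of the first row (for $s_i=1$) or column (for $s_i=-1$) of $\mu[i-1]$, and $\mu[i-1]\supset\mu[i]$. So $(*)$ follows from \eqref{claim} and Lemma \ref{local}.

Let $y_i(z)=0$. Then $i<K$ and $y_{i+1}(z)\neq0$, so $\mu(X_{i+1},z)=\mu[i+1]$. Put $\wt g=\wt\tau_i/\tau_{i+1}$, with $\wt\tau_i$ as in \eqref{bos} or \eqref{fer}.

\emph{Case $s_i=s_{i+1}$.} Here $\ord_z\wt g\geq\la_{i+1}$, and \eqref{bos} says that $(\partial-\ln'g_{i+1})\wt g=g_i$. If $s_i=1$, then $D_{X_{i+1}}f=\wt g$ has a holomorphic solution by Lemma \ref{local}, and it satisfies $D_{X_i}f=g_i$. If $s_i=-1$, then $D_{X_i}^*g_i=-D_{X_{i+1}}^*\wt g$, which is regular by Lemma \ref{local}.

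\emph{Case $s_i\neq s_{i+1}$.} Here $\la_i=\la_{i+1}=0$, so $\mu[i+1]=\emptyset$ and $\tau_{i+1}(z)\neq0$. Thus $\wt g$ is regular at $z$, and \eqref{fer} says that $(\partial+\ln'g_{i+1})g_i=\wt g$. If $s_i=-1$, then again $D_{X_i}^*g_i=-D_{X_{i+1}}^*\wt g$ is regular. If $s_i=1$, take a holomorphic solution of $D_{X_{i+1}}f=\wt g$. Then $D_{X_i}f-g_i$ lies in $\ker(\partial+\ln'g_{i+1})=D_{X_i}X_{i+1}$, so we can correct $f$ by an element of $X_{i+1}$. This proves $(*)$.

Suppose that $s_i=1$. The local solutions given by $(*)$ differ by elements of $X_i$, so each of them extends to an entire function $f$. By \eqref{var}, $f$ has polynomial growth, hence is a polynomial. We set $X_{i-1}=X_i+\C f$.

Suppose that $s_i=-1$. By $(*)$, the function $D_{X_i}^*g_i$ is a polynomial. Stabilizing $X_i,\dots,X_K$ replaces it by minus its derivative, so after several stabilizations $g_i\in\ker D_{X_i}^*$. Then $g_i=\Wr X_{i-1}/\Wr X_i$ for some hyperplane $X_{i-1}\subset X_i$.

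In both cases $\Wr X_{i-1}=\tau_{i-1}$. This completes the construction. Finally, \eqref{claim} with $i=j=0$ shows that $X_0$ has type $(\bs\la,\bs z)$.
\end{proof}

\section{Populations and varieties of galleries}\label{sec:pop}
Let $\bs y$ represent a solution of the BAE of parity $\bs s$, and let $P$ be the population originated at $\bs y$. Lift $\bs y$ to a polynomial gallery by Proposition \ref{lift}. Put $Z=\bigcap_iX_i$ and
\[
W=D_Z\Big(\sum_iX_i\Big),\qquad V=D_ZX_0,\qquad U=D_Z\mc P_r.
\]
These spaces of rational functions are unchanged by moves and by stabilization. Let $p=\dim V\cap U$ and $q=\dim W/(V+U)$. For any parity sequence $\wt{\bs s}$, define the \emph{generating map} on $\mc G^{\wt{\bs s}}(W;V,U)$ by
\begin{equation}\label{beta}
\beta^{\wt{\bs s}}(F_0,\dots,F_K)=\bigg(\frac{\Wr F_i}{\Theta_i^{\wt{\bs s}}\,\Wr U}\bigg)_{i=1,\dots,K-1}.
\end{equation}

\begin{thm}\label{main}
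Let $\bs\la$ be any sequence of polynomial weights. Let $d$ be the degree of atypicality of the weight at infinity of $\bs y$. Then
\[
\dim V=M-d+p,\qquad \dim U=N-d+p,\qquad p+q\leq d,
\]
and the following holds for every parity sequence $\wt{\bs s}$.
\begin{enumerate}
\item The map $\beta^{\wt{\bs s}}$ is an isomorphism from $\mc G^{\wt{\bs s}}(W;V,U)$ onto $P^{\wt{\bs s}}$. The tight galleries correspond to the tuples obtained from $\bs y$ by finitely many reproductions.
\item For the tuple of a gallery $(F_i)$, the $i$th factor of $R^{\wt{\bs s}}$ is $D_{F_{i-1}}D_{F_i}^{-1}$. In particular, the operator of the population is $R_P=D_VD_U^{-1}$.
\item The set $P^{\wt{\bs s}}$ is non-empty if and only if $d-N-q\leq\wt s_1+\dots+\wt s_i\leq M-d+p$ for all $i$. It is then an irreducible projective variety of dimension $\binom M2+\binom N2-(d-p)(d-q)$.
\end{enumerate}
\end{thm}
\begin{proof}
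By \eqref{chi} and Lemma \ref{basic}(2) at $z=\infty$, exactly $M-d$ exponents of $X_0$ at infinity are not exponents of $\mc P_r$. Hence
\[
\dim V/(V\cap U)=\dim X_0/(X_0\cap\mc P_r)=M-d.
\]
So $d$ has the same meaning as in Section \ref{sec:gal}. The gallery $(D_ZX_i)$ is tight, and Proposition \ref{moves} gives $p+q\leq d$.

The operator $D_Z$ identifies the polynomial galleries from $X_0$ to $\mc P_r$ that lie between $Z$ and $\sum_iX_i$ with the galleries from $V$ to $U$ in $W$. By \eqref{quot} we have $\Wr U=1/\Wr Z$, so \eqref{beta} is the tuple of the corresponding polynomial gallery. Part (2) now follows from Lemma \ref{basic}(1).

Build a gallery from the right, choosing $F_{K-1},F_{K-2},\dots$ in turn. For fixed $F_i$, the map $F_{i-1}\mapsto\Wr F_{i-1}$ is a linear embedding of a projective space. Therefore $\beta^{\wt{\bs s}}$ is injective on points and on tangent vectors. Its source is projective, so it is a closed embedding.

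Reproductions correspond to moves. By Proposition \ref{moves}, the tuples reached from $\bs y$ are exactly the images of the tight galleries. These galleries are dense by Proposition \ref{geom}, so the closure of their images is the image of $\mc G^{\wt{\bs s}}$. This proves (1). Part (3) follows from Proposition \ref{geom}.
\end{proof}

\begin{cor}\label{sharp}
The map $(\wt{\bs y},\wt{\bs s})\mapsto R^{\wt{\bs s}}(\wt{\bs y})$ is a bijection from $P$ onto the set of all factorizations
\[
R_P=(\partial-a_1)^{\wt s_1}\cdots(\partial-a_K)^{\wt s_K},\qquad a_i\in\C(x),
\]
if and only if the weight at infinity is typical. In that case $W=V\oplus U$, and $P$ is the variety of full superflags in $W$. The weight at infinity is typical whenever some $\la^{(k)}$ is typical.
\end{cor}
\begin{proof}
If $d=0$, then $p=q=0$, and the galleries are the superflags by Lemma \ref{flags}. Since $V\cap U=0$, the superflags correspond bijectively to all such factorizations of $D_VD_U^{-1}$ by \cite[Propositions 3.1 and 3.5]{HMVY}.

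If $d>0$, cancel $D_{V\cap U}$ to write $R_P$ as a product of $K-2d$ linear factors. Append to this product $(\partial-x^{-2})^d(\partial-x^{-2})^{-d}$. The result does not come from a tuple, because logarithmic derivatives have only simple poles.

The last statement follows from $\mu^{(k)}\subset\mu(X_0,\infty)$ and \eqref{atyp}.
\end{proof}

\section{Generalized $\gl_{M|N}$ spaces and the Bethe algebra}\label{sec:spec}

\subsection{The spaces}
Let $W=V\oplus U$ be a graded space of rational functions with $\dim V=M-d$ and $\dim U=N-d$, where $d\geq0$. We call $W$ a \emph{generalized $\gl_{M|N}$ space of defect $d$} if $\Wr F/\Wr U$ is a polynomial for every graded subspace $F\subset W$. Taking for $F$ the spaces $U+\C v$ and the hyperplanes of $U$, we see that
\begin{equation}\label{two}
D_UV\subset\C[x],\qquad \ker D_U^*\subset\C[x].
\end{equation}

Let $X$ be a space of polynomials, stabilized so that $r=\dim X-M+N\geq0$. Put
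\begin{equation}\label{XtoW}
Z=X\cap\mc P_r,\qquad V=D_ZX,\qquad U=D_Z\mc P_r.
\end{equation}

\begin{prop}\label{spaces}
Formula \eqref{XtoW} gives a bijection from the spaces of polynomials $X$ such that $\mu(X,\infty)$ is a hook partition, taken up to stabilization, onto the generalized $\gl_{M|N}$ spaces. The defect $d$ is the degree of atypicality of $L(\mu(X,\infty))$. We have $D_VD_U^{-1}=D_X\partial^{-r}$, and for all $z\in\C\cup\{\infty\}$,
\begin{equation}\label{type}
\chi(V,z)-\chi(U,z)=t^{N-d}\chi_{M-N}(\mu(X,z)).
\end{equation}
Moreover, the two conditions \eqref{two} suffice for $V\oplus U$ to be a generalized $\gl_{M|N}$ space.
\end{prop}
\begin{proof}
The pair \eqref{XtoW} is unchanged by stabilization, and $V\cap U=0$. The dimension of $V$ is the number of degrees of $X$ that are at least $r$. For $\mu=\mu(X,\infty)$ this is the right-hand side of \eqref{atyp}, and it is at most $M$ exactly when $\mu$ is a hook partition.

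Every subspace $F\subset V\oplus U$ equals $D_ZY$ for a space of polynomials $Y\supset Z$, and $\Wr F/\Wr U=\Wr Y$ is a polynomial. The two displayed identities follow from \eqref{quot} and \eqref{chi}. The map is injective because $D_X\partial^{-r}$ determines $X$ up to stabilization.

Conversely, let $V\oplus U$ satisfy \eqref{two}. Choose $r$ with $\ker D_U^*\subset\mc P_r$. Then $D_U^*$ divides $\partial^r$ on the right, so $\partial^r=D_UE$ for a monic differential operator $E$ of order $r-\dim U$. It maps $\mc P_r$ to $U$. By counting dimensions, $E\mc P_r=U$ and $E=D_Z$ for some $Z\subset\mc P_r$.

For $v\in V$, choose a polynomial $f$ with $f^{(r)}=D_Uv$. Then $Ef-v\in U=E\mc P_r$, so $v\in E\,\C[x]$. Therefore $X=\{f\in\C[x]\;|\;Ef\in V\}$ satisfies $EX=V$. Since $V\cap U=0$, it also satisfies $X\cap\mc P_r=Z$.
\end{proof}

By \eqref{type}, the partition $\mu(W,z):=\mu(X,z)$ is determined by the exponents of $V$ and $U$ at $z$. We say that $W$ has \emph{type} $(\bs\la,\bs z)$ if $\mu(W,z)=\mu^{(z)}$ for all $z\in\C$. For $d=0$, in terms of the standard highest weight $\la$ of $L(\mu^{(z)})$, this means that
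\begin{equation}\label{type0}
\chi(V,z)-\chi(U,z)=\sum_{i=1}^Mt^{\la_i+M-i}-\sum_{j=1}^Nt^{j-1-\la_{M+j}}.
\end{equation}

\subsection{Eigenvectors}
Let $L(\bs\la)=\bigotimes_kL(\mu^{(k)})$ and $e_{ij}(x)=\sum_ke_{ij}^{(k)}/(x-z_k)$. Consider the matrix $A=\big(\delta_{ij}\partial-(-1)^{|i|}e_{ij}(x)\big)$. Its principal quasiminors are
\begin{equation}\label{qm}
d_i=A_{ii}-\sum_{j,l<i}A_{ij}\,(A_{<i}^{-1})_{jl}\,A_{li},
\end{equation}
where $A_{<i}$ is the upper left block of size $i-1$. Its Berezinian is $\mc D=\prod_{i=1}^Kd_i^{(-1)^{|i|}}$.

The coefficients of $\mc D$ generate the \emph{Bethe algebra} $\mc B(\bs\la)$, which is commutative and commutes with $\gl_{M|N}$; see \cite{MR,CL}. The operator $\mc D$ does not depend on the ordering of the indices \cite[Proposition 3.6]{HM}. For $N=0$ it is the column determinant \cite[Lemma 8]{CFR}. We write $\mc Dv=Rv$ if each coefficient of $\mc D$ acts on $v$ as the corresponding coefficient of the scalar operator $R$.

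\begin{thm}[{\cite[Section 6]{MTV}}]\label{even}
Consider $\gl_m$, and let $\mu$ and all $\mu^{(k)}$ have at most $m$ rows. The relation $\mc Dv=D_Xv$ defines a bijection between the eigenlines $\C v$ of the Bethe algebra in $\Hom(L(\mu),L(\bs\la))$ and the $m$-dimensional spaces of polynomials $X$ of type $(\bs\la,\bs z)$ with $\mu(X,\infty)=\mu$. \qed
\end{thm}

The following reduction is due to Cheong and Lam \cite{CL}. We recall the argument in the form we need.

\begin{lem}\label{reduction}
Let $\mu$ be a hook partition. Let $m\geq M$ be such that $\mu$ and all $\mu^{(k)}$ have at most $m$ rows. The spaces $\Hom(L(\mu),L(\bs\la))$ for $\gl_{M|N}$ and for $\gl_m$ can be identified so that $\mc D_{M|N}=\mc D_m\,\partial^{M-N-m}$.
\end{lem}
\begin{proof}
Consider the $\gl_{m|N}$ modules with the same partitions. For a subset $J$ of the indices, truncate a module to the sum of its weight spaces with weights supported on $J$. Truncation respects tensor products. It sends $L(\nu)$ to the $\gl_J$ module $L(\nu)$ if $\nu$ is a hook partition for $\gl_J$, and to zero otherwise; see \cite{CW,CL}. So, for $\gl_J=\gl_{M|N}$ and for $\gl_J=\gl_m$, it identifies the multiplicity space of $L(\mu)$ with the one for $\gl_{m|N}$.

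Order the indices so that $J$ comes first. For $i\notin J$, all $e_{li}(x)$ annihilate the truncation of $L(\bs\la)$, so $d_i$ acts on it as $\partial$ by \eqref{qm}. Therefore on the multiplicity space we have $\mc D_{M|N}\,\partial^{m-M}=\mc D_{m|N}=\mc D_m\,\partial^{-N}$.
\end{proof}

\begin{thm}\label{spectrum}
Let $\bs\la$ be any sequence of polynomial weights, $\bs z$ any sequence of distinct complex numbers, and $\bs s$ any parity sequence. The relation
\[
\mc Dv_W=D_VD_U^{-1}\,v_W
\]
defines a bijection between the generalized $\gl_{M|N}$ spaces $W=V\oplus U$ of type $(\bs\la,\bs z)$ and the eigenlines $\C v_W$ of $\mc B(\bs\la)$ in the $\bs s$-singular subspace of $L(\bs\la)$. The weight of $v_W$ is the $\bs s$-highest weight of $L(\mu(W,\infty))$, and its degree of atypicality is the defect of $W$.
\end{thm}
\begin{proof}
The module $L(\bs\la)$ is completely reducible. So, as a $\mc B(\bs\la)$ module, its $\bs s$-singular subspace is the direct sum of the spaces $\Hom(L(\mu),L(\bs\la))$ over the hook partitions $\mu$.

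Fix $\mu$ and choose $m$ as in Lemma \ref{reduction}. A space of polynomials with $\mu(X,\infty)=\mu$ has a unique $m$-dimensional representative up to stabilization. By Theorem \ref{even} and Lemma \ref{reduction}, the eigenlines in the summand of $\mu$ correspond to such $X$ of type $(\bs\la,\bs z)$, and the eigenvalue is $D_X\partial^{M-N-m}$. Now apply Proposition \ref{spaces}.

The eigenvalue determines $X$ up to stabilization, and hence $\mu$. So different summands have no common eigenvalue, and every eigenvector lies in one summand.
\end{proof}

Together with Proposition \ref{lift}, the theorem shows that $R^{\bs s}(\bs y)$ is an eigenvalue of $\mc D$ for every solution $\bs y$ of the BAE, even if the Bethe vector is zero.

\subsection{Weights and the Gaudin Hamiltonians}
The Gaudin Hamiltonians are
\[
\mc H_k=\frac12\res_{x=z_k}\sum_{i,j}(-1)^{|j|}e_{ij}(x)e_{ji}(x).
\]
Following \cite{HMVY}, we call $\bs y$ \emph{$k$-admissible} if $y_i(z_k)\neq0$ whenever $(\la^{(k)},\alpha_i)\neq0$.

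Let $W$ have type $(\bs\la,\bs z)$ and correspond to $X$, stabilized so that $r\geq N$. Consider the polynomial galleries of parity $\bs s$ with $X_0=X$. If $W$ has defect zero, then by Proposition \ref{moves} these galleries lie between $X\cap\mc P_r$ and $X+\mc P_r$. So they are the superflags in $W$, and their tuples are given by \eqref{beta}.

\begin{prop}\label{eigen}
Among the tuples $\bs y$ of these galleries there is one for which all $\deg y_i$ are minimal, and its weight at infinity is the weight of $v_W$. For every $k$-admissible tuple among them, the eigenvalue of $\mc H_k$ on $v_W$ is
\begin{equation}\label{Ek}
\sum_{l\neq k}\frac{(\la^{(k)},\la^{(l)})}{z_k-z_l}-\sum_{i,\ (\la^{(k)},\alpha_i)\neq0}(\la^{(k)},\alpha_i)\,\ln'y_i(z_k).
\end{equation}
\end{prop}
\begin{proof}
Let $\mu=\mu(X,\infty)$. By Lemma \ref{basic}(3), $\deg\tau_i\geq|\mu[i]|$. To attain equality, drop the highest degree at each descending step, and add the monomial of the lowest missing degree at each ascending step. These operations delete the first row and the first column, respectively. Since $\mu[K]=\emptyset$, the gallery ends at $\mc P_r$. This proves the first statement.

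For $R=\partial^c+B_1\partial^{c-1}+B_2\partial^{c-2}+\cdots$, put $\eta(R)=\res_{x=z_k}(\frac12B_1^2-B_2)$. Derivatives have no residues, so $\eta$ is additive on products of operators whose coefficients $B_1$ commute. By \eqref{qm},
\[
d_i=\partial-(-1)^{|i|}e_{ii}(x)-\sum_{j<i}(-1)^{|i|+|j|}e_{ij}(x)e_{ji}(x)\,\partial^{-1}+\cdots.
\]
The supercommutator of $e_{ij}(x)$ and $e_{ji}(x)$ is a derivative, so $\eta(\mc D)=\mc H_k$. Hence the eigenvalue is
\[
\eta(R^{\bs s}(\bs y))=\frac12\sum_is_i\res_{x=z_k}(\ln'g_i)^2.
\]

Write $u=x-z_k$, $\la=\la^{(k)}$ and $g_i=u^{\la_i}\hat g_i$. Split the sum into blocks $a<i\leq b$, where $a<b$ are consecutive among the indices $j$ with $y_j(z_k)\neq0$. By admissibility, $s_i\la_i$ takes a constant value $c$ on a block. By Lemma \ref{basic}(3) and a comparison of sizes, $\mu(X_j,z_k)=\mu^{(k)}[j]$ for $j=a,b$. We claim that the coefficients of
\[
\hat R=u^{-c}D_{X_a}D_{X_b}^{-1}u^c=\prod_{a<i\leq b}(\partial-s_i\ln'\hat g_i)^{s_i}
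\]
are regular at $z_k$.

If $s_i$ is constant on the block, then $(D_{X_a}D_{X_b}^{-1})^{s_b}=D_Y$ for a space $Y$. By \eqref{model}, \eqref{quot} and \eqref{chi}, the exponents of $Y$ at $z_k$ are $c,\dots,c+b-a-1$. So $u^{-c}Y$ has the exponents $0,\dots,b-a-1$, and the claim holds. If $s_i$ is not constant, then $c=0$ because all $\la_i\geq0$. Thus $\mu^{(k)}[a]=\mu^{(k)}[b]=\emptyset$, and both $D_{X_a}$ and $D_{X_b}$ are regular at $z_k$.

Consequently $\eta(\hat R)=0$, and the block contributes
\[
c\,\ln'(\hat g_{a+1}\cdots\hat g_b)(z_k)=\sum_{a<i\leq b}\ \sum_{l\neq k}\frac{s_i\la_i^{(k)}\la_i^{(l)}}{z_k-z_l}+c\,\big(\ln'y_a(z_k)-\ln'y_b(z_k)\big).
\]
Summing over the blocks gives \eqref{Ek}.
\end{proof}

\section{Counterexamples and examples}\label{sec:ex}

\subsection{The conjecture on $\gl_{M|N}$ spaces}
Let $M,N\geq1$. Let $W=V\oplus U$ be a graded space of rational functions of dimension $(M|N)$. Denote the exponents of $V$ and $U$ at $z$ by $m_1<\dots<m_M$ and $n_1<\dots<n_N$. In \cite[Section 7.3]{HMVY}, $W$ is called a \emph{$\gl_{M|N}$ space} if three conditions hold at each $z\in\C$:
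\begin{itemize}
\item[(i)] $n_N\leq N-1$;
\item[(ii)] when $m_1<0$, one has $m_2\geq1$ and $(n_1,\dots,n_N)=(m_1,1,\dots,N-1)$;
\item[(iii)] whenever $v\in V$ and $u\in U$ both have a pole at $z$, some $u+cv$ vanishes at $z$.
\end{itemize}

Polynomials $T_i^W$ are defined there in terms of the exponents. Let $T_i$ refer to the standard parity, and let $\la$ be the standard highest weight of $L(\mu^{(z)})$. Unwinding the definition, $W$ is a $\gl_{M|N}$ space with $T_i^W=T_i$ for all $i$ if and only if one of the following holds at each $z\in\C$.
\begin{itemize}
\item[(a)] The exponents of $V$ are $\la_i+M-i$, $1\leq i\leq M$, and those of $U$ are $j-1-\la_{M+j}$, $1\leq j\leq N$.
\item[(b)] We have $\la_M=0$. The exponents are as in (a), except that in both $V$ and $U$ the exponent $0$ is replaced by the same negative number. Every $v\in V$ is congruent modulo $U$ to a function vanishing at $z$.
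\end{itemize}

Suppose that some $\la^{(k)}$ is typical. Then \cite[Conjecture 8.1]{HMVY} asserts that the spectrum of $\mc B(\bs\la)$ on the $\bs s$-singular subspace is simple, and that the eigenlines are in bijection with the $\gl_{M|N}$ spaces with $T_i^W=T_i$. Under the bijection, the weight is to be read from the minimal degrees of the $y_i$, and the eigenvalues of $\mc H_k$ are to be given by \eqref{Ek}.

\begin{lem}\label{compare}
A $\gl_{M|N}$ space with $T_i^W=T_i$ is a generalized $\gl_{M|N}$ space of defect zero and type $(\bs\la,\bs z)$. For $N=1$ the converse also holds.
\end{lem}
\begin{proof}
Both (a) and (b) imply \eqref{type0}, so it suffices to check \eqref{two}. By (i), all exponents of $\ker D_U^*$ are non-negative. In case (a), let $l$ be the number of non-zero $\la_{M+j}$. Then $\ord_zv\geq\la_M\geq l$ for all $v\in V$, and $l,\dots,N-1$ are exponents of $U$. So $D_Uv$ is regular at $z$ by \eqref{reg}. In case (b), change $v$ modulo $U$ and apply \eqref{reg} with $l=1$.

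Conversely, let $N=1$. Since $1/\Wr U$ is a polynomial, the exponent of $U$ at $z$ is $-c$ with $c\geq0$. If $c=\la_{M+1}$, then \eqref{type0} gives (a). Otherwise the term $-t^{-\la_{M+1}}$ must cancel within the right-hand side of \eqref{type0}. This forces $\la_M=\la_{M+1}=0$, and the exponents are as in (b). Change $v\in V$ modulo $U$ so that $\ord_zv\neq-c$. Then $\ord_zv=\ord_zD_Uv+1\geq1$, so (b) holds.
\end{proof}

\begin{thm}\label{conj}
Let $M,N\geq1$.
\begin{enumerate}
\item If $N=1$, then \cite[Conjecture 8.1]{HMVY} is true.
\item If $N\geq2$, then it is false for some $\bs\la$ and $\bs z$.
\item Let $M,N\geq2$ and $n\geq2$. Let every $\mu^{(k)}$ be the typical partition $(2N,\dots,2N,N)$ with $M$ rows. Then the conjecture is false for every $\bs z$.
\end{enumerate}
\end{thm}
\begin{proof}
If some $\la^{(k)}$ is typical, then every generalized space of type $(\bs\la,\bs z)$ has defect zero, because $\mu^{(k)}\subset\mu(X,\infty)$. On $\gl_{M|N}$ spaces, the generating map of \cite{HMVY} coincides with \eqref{beta} by \cite[Theorem 7.2]{HMVY}. So (1) follows from Lemma \ref{compare}, Theorem \ref{spectrum} and Proposition \ref{eigen}.

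The number of eigenlines is finite. By Theorem \ref{spectrum} and Lemma \ref{compare}, the conjecture therefore fails as soon as one generalized space of type $(\bs\la,\bs z)$ violates (ii).

Let $N\geq2$ and $w\in\C$. Suppose that $X$ is a space of polynomials such that
\begin{equation}\label{bad}
\dim X=M+1,\qquad X\cap\mc P_{N+1}=\C(x-w)^2,\qquad f(w)\neq0\ \text{ for some } f\in X.
\end{equation}
Then $\mu(X,\infty)_{M+1}=2\leq N$, so all partitions of $X$ are hook partitions. In \eqref{XtoW} we have $r=N+1$ and $D_Z=\partial-2/(x-w)$. At $w$ we get $m_1=-1$ and $(n_1,n_2)=(-1,0)$, which violates (ii). It remains to find such $X$ of suitable types.

For (2), take $w=0$ and $X=\C x^2+(x-1)^{N+1}\mc P_M$. Let $\bs z$ consist of the roots of $\Wr X$, and let $\mu^{(k)}=\mu(X,z_k)$. At $x=1$ the space $X$ has $M$ exponents that are at least $N+1$, so the weight there is typical.

For (3), put $\Phi=\prod_k(x-z_k)^N$. Let $w$ be a zero of $\sum_k(x-z_k)^{-1}$, which exists because $n\geq2$. Then $\Phi'(w)=0$ and $\Phi(w)\neq0$. Hence
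\[
f=(x-w)\int\frac{\Phi}{(x-w)^2}\,dx
\]
is a polynomial of degree $nN$, with $f(w)\neq0$ and $\Wr(x-w,f)=\Phi$. The exponents of $\spn(x-w,f)$ are $0,N+1$ at each $z_k$, and $0,1$ at all other points of $\C$. Therefore
\[
X'=\spn\big((x-w)^2,\ (x-w)f,\ f^2\big)
\]
has the partition $(2N,N)$ at each $z_k$, the empty partition elsewhere in $\C$, and the degrees $2$, $nN+1$, $2nN$.

The equation $D_{X'}h=\Phi^2$ has a holomorphic solution at every point by Lemma \ref{local}. As in Proposition \ref{lift}, it has a polynomial solution $h$. By \eqref{quot}, adjoining $h$ to $X'$ adds a first row of length $2N$ at each $z_k$, and adds the degree $\dim X'+2nN>N$. Performing this step $M-2$ times gives a space of the required type satisfying \eqref{bad}.
\end{proof}

The obstruction in \eqref{bad} is a double root of a Bethe polynomial. Compare with the counterexample to the completeness of the Bethe ansatz in \cite{MV07}.

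\begin{exmp}
For $\gl_{1|2}$, take $X=\spn(x^2,(x-1)^3)$. Its Wronskian is $x(x-1)^2(x+2)$. So $\bs z=(0,1,-2)$ and the partitions are $(1),(2),(1)$, the second being typical. The module $L((2,2))$ occurs in $L(\bs\la)$ with multiplicity one. Its singular vector corresponds to
\[
V=\C\,\frac{(x-1)^2(x+2)}{x},\qquad U=\spn\Big(\frac1x,\,1\Big),
\]
and there is no $\gl_{1|2}$ space of this weight in the sense of \cite{HMVY}.
\end{exmp}

\subsection{Two atypical populations}
\begin{exmp}
Consider $n$ vector representations of $\gl_{2|1}$, the standard parity, and $\bs y=(1,1)$. Let $T=\prod_k(x-z_k)$. Then $W=V=\spn(1,\int T\,dx)$, $U=\C$, and $(d,p,q)=(1,1,0)$. Theorem \ref{main} gives
\[
P^{(1,1,-1)}=\{(f,1)\;|\;f\in\PP(W)\},\qquad P^{(1,-1,1)}=\{(f,T)\;|\;f\in\PP(W)\},\qquad P^{(-1,1,1)}=\emptyset.
\]
\end{exmp}

\begin{exmp}
Consider $\gl_{3|3}$ with all weights zero, $\bs s=(1,-1,1,-1,1,-1)$, and the solution
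\[
\bs y=(x,\ x^2-1,\ x^2+1,\ x^2-2x-1,\ x-1).
\]
Here $W=\mc P_3$, $V=U=\mc P_2$, and $(d,p,q)=(3,2,1)$. A gallery consists of two points $F_1,F_5$ on the line $\PP(V)$ in the plane $\PP(W)$, a third point $F_3$, and two lines joining $F_3$ to $F_1$ and to $F_5$.

In affine coordinates, let $F_1=(a,0)$ and $F_5=(c,0)$. Let $b$ be the abscissa of $F_3$, and let $u,v$ be the slopes of the two lines. Then $P^{\bs s}$ is locally the hypersurface $u(b-a)=v(b-c)$, a singular fourfold. It contains the solution $(1,1,1,1,1)$, which admits no reproduction. So two populations can intersect without being equal.
\end{exmp}

\end{document}
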